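\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\T}{\mathbb T}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Zbar}{\overline{\Z}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\nrd}{nrd}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
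\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Frobenius elements in big Galois images]{Frobenius elements in big Galois images:\\ a converse to Deligne's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the conclusion of Deligne's theorem characterizes Frobenius elements inside the image of a big modular pseudorepresentation. Consider the newforms of all weights $k\ge2$ and all levels $Dp^m$, with character of $p$-power conductor, where $D$ is a fixed product of an odd number of distinct primes other than $p$. Suppose that an element of the Galois group of $\Q$ acts on all of them with Weil integers as eigenvalues, compatibly with conjugation of forms. Then it has the characteristic polynomials of a power of a Frobenius element, or of complex conjugation. We deduce this from an algebraicity theorem that identifies the classical Hecke operators inside the $p$-adic Hecke algebra. For any reductive group that is compact at infinity we prove the corresponding finiteness theorem, and obtain a weight reduction that is uniform in $p$ and in the level. No residual hypothesis is needed, and $p=2$ is allowed.
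\end{abstract}

\maketitle

Big-image theorems say that a $p$-adic family of Galois representations takes nearly every value that its ring of definition permits. In dimension two, Conti, Lang and Medvedovsky \cite{CLM} prove under a mild residual hypothesis that a pseudorepresentation which is not small for an evident reason has in its image a congruence subgroup of $\SL_2$ over its adjoint trace ring. Their theorem uses no arithmetic, and the group it describes shows no sign of the prime numbers. The arithmetic is carried by a countable dense set of conjugacy classes, the Frobenius classes. Can these be recognized among the uncountably many others?

In this paper we show that they can. What singles them out is the property that Deligne proved for them: their eigenvalues at every classical point are Weil integers. We do not assume that the element has any relation to a prime. That its norm is a prime power is part of the conclusion.

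\tableofcontents

\section{Introduction}

\subsection{The question}
Fix a prime $p$ and embeddings of $\Qbar$ into $\C$ and into $\Qbar_p$. Let $D$ be a product of an odd number of distinct primes, none equal to $p$. Let $\cF$ be the set of newforms of weight $k\ge 2$, level $Dp^m$ with $m\geq 0$, and character of $p$-power conductor. The group $G_\Q=\operatorname{Gal}(\Qbar/\Q)$ plays two roles. It is the source of the representation $\rho_f\colon G_\Q\to\GL_2(\Qbar_p)$ attached to $f\in\cF$, and it permutes $\cF$ by acting on Fourier coefficients. Write $P_{f,g}$ for the characteristic polynomial of $\rho_f(g)$.

\begin{definition}
An element $g\in G_\Q$ is a \emph{Weil element} if there is a real number $q>0$ such that, for every $f\in\cF$, say of weight $k$,
\begin{enumerate}
\item the roots of $P_{f,g}$ are algebraic integers of absolute value $q^{(k-1)/2}$;
\item $P_{\sigma f,g}=\sigma(P_{f,g})$ for every $\sigma\in G_\Q$.
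\end{enumerate}
\end{definition}

By Deligne \cite{Del71,Del74}, $\Frob_\ell^j$ is a Weil element for every prime $\ell\nmid Dp$ and every $j\ge0$. So is complex conjugation. Our first theorem is the converse.

\begin{theoremA}[Converse to Deligne's theorem. See \S\ref{sec:converse}]\label{thmA}
Let $g$ be a Weil element. Then there is an element $g_0$, which is either complex conjugation or $\Frob_\ell^j$ for a prime $\ell\nmid Dp$ and an integer $j\ge0$, such that $P_{f,g}=P_{f,g_0}$ for all $f\in\cF$.
\end{theoremA}

This is a property of the whole family. For any finite Galois-stable set of forms there are elements that satisfy both conditions with $q$ not a prime power (Remark~\ref{rem:finite}).

\subsection{History}

\subsubsection{Images of families}
Fullness theorems for Hida families are due to Hida \cite{Hid15} and Lang \cite{Lan16}, and for abstract pseudorepresentations to Bella\"iche \cite{Bel19} and Conti--Lang--Medvedovsky \cite{CLM}. They concern the image as a group, and do not distinguish among its conjugacy classes. Neukirch \cite{Neu69} characterized the decomposition subgroups of $G_\Q$ by group theory, but his argument uses the full absolute Galois group.

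\subsubsection{Algebraic values in families}
For a single abelian representation, rationality at the Frobenius elements forces local algebraicity \cite{Hen82}. Our question exchanges the two variables: we fix the element and vary the representation. The closest earlier work that we know is Hida's on Hecke fields of ordinary families \cite{Hid11,Hid14}, continued by Stubley \cite{Stu23}. There too, a bounded $p$-adic function is shown to be special because its values are algebraic and small at infinity. Those arguments need the values to have bounded degree over a cyclotomic field. We assume no bound on degrees, and use Galois equivariance instead.

\subsubsection{Methods}
The rationality criterion that we use is that of Borel and Dwork \cite{Dwo60}. The link between traces of Hecke operators and forms of weight $3/2$, or Jacobi forms of weight $2$, goes back to Eichler, Cohen and Zagier \cite{Coh75,EZ85}. We run it backwards, starting from the traces. Letting the weight grow in order to isolate the central term of a trace formula is the method of Serre \cite{Ser97}.

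\subsection{Main theorem}\label{sec:mainintro}
For $n$ prime to $p$, regard $T_n$ and $S_n$ as functions on $\cF$. If $x\in\cF$ has weight $a+2$ and character $\omega$, then $T_n(x)$ is its $n$th Fourier coefficient and $S_n(x)=\omega(n)n^a$. Twisting by a Dirichlet character $\chi$ of $p$-power conductor multiplies these by $\chi(n)$ and $\chi(n)^2$. Let $x_0$ be the Eisenstein system of weight two given by
\[
T_n(x_0)=\sigma_D(n):=\sum_{d\mid n,\ (d,D)=1}d,\qquad S_n(x_0)=1,
\]
and let $\fX$ consist of $\cF$ and the twists $x_0\otimes\chi$. The \emph{big Hecke algebra} $\T$ is the closure of $\Z_p[T_n,S_n: p\nmid n]$ in the ring of functions $\fX\to\Qbar_p$, for pointwise convergence.

\begin{definition}\label{def:weil}
Let $N$ be an integer prime to $p$. An element $h\in\T$ is a \emph{Weil function of norm $N$} if there is a constant $C$ such that, for every $x\in\fX$, say of weight $a+2$,
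\begin{itemize}
\item[(W1)] $h(x)\in\Zbar$, and $h(\sigma x)=\sigma h(x)$ for all $\sigma\in G_\Q$;
\item[(W2)] $|h(x)|\le C|N|^{a/2}$;
\item[(W3)] $h(x\otimes\chi)=\chi(N)h(x)$ for all $\chi$ of $p$-power conductor.
\end{itemize}
\end{definition}

\begin{theoremA}[Main algebraicity theorem. See \S\ref{sec:proofB}]\label{thmB}
A Weil function of negative norm is zero. A Weil function of norm $N>0$ is a $\Q$-linear combination of the operators $S_dT_{N/d^2}$ with $d^2\mid N$ and $(d,D)=1$.
\end{theoremA}

The proof has four steps.
\begin{enumerate}
\item The trace of $hT_n$ is the integral of a character against a $p$-adic measure. Using forms ramified at $p$, we restrict this measure to small balls, where the Borel--Dwork criterion shows that it has finite support. So $h$ has a trace formula of the same shape as Eichler's.
\item An exact Plancherel formula shows that $h=0$ if the central term for $h^2$ vanishes.
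\item The coefficients of the trace formula for $h$ are those of a Jacobi form of weight two. This bounds them well enough to show that the central term for $h^2$ vanishes whenever all central terms for $h$ do.
\item Positivity shows that $h$ has the same central terms as a combination of Hecke operators.
\end{enumerate}
Theorem~\ref{thmA} follows by evaluating at $x_0$ and using the extremal property of Chebyshev polynomials.

The first step works in every rank. Let $G$ be a connected reductive group over $\Q$ with $G(\R)$ compact. Let $W$ be a faithful self-dual representation of $G$ over $\Q$ that contains the trivial one. The terms below are defined in Sections~\ref{sec:amf} and~\ref{sec:finite}.

\begin{theoremA}[See Theorem~\ref{thm:finite} and Corollary~\ref{cor:weight}]\label{thmC}
Let $p$ be any prime and $K\subset G(\A_f)$ any level.
\begin{enumerate}
\item A Weil function with denominator $N$ is determined by its values on the forms of level $K$ with coefficients in $W^{\otimes 2N^2\dim W}$.
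\item Every eigenform of tame level $K^p$, of any weight and any level at $p$, is joined by a chain of Galois conjugations and congruences modulo $p$ to an eigenform of level $K$ with coefficients in $W^{\otimes 2\dim W}$.
\end{enumerate}
\end{theoremA}

The second statement may be compared with the weight reduction in Khare's proof of Serre's conjecture in level one \cite{Kha06}. Here the prime never changes, and the group is arbitrary.

We do not prove an analogue of Theorem~\ref{thmA} or~\ref{thmB} in higher rank, or for other tame levels. We also do not know whether Galois equivariance can be dropped from the hypotheses.

\subsection{Structure of the paper}
Section~\ref{sec:amf} gives background and the $p$-adic trace formula. Section~\ref{sec:finite} proves Theorem~\ref{thmC} and is not used afterwards. Sections~\ref{sec:trace}--\ref{sec:main} prove Theorem~\ref{thmB}. Section~\ref{sec:galois} gives the applications to Galois representations. The appendix contains two classical lemmas.

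\subsection{Notation}
A \emph{measure} on a profinite set is a continuous linear form on its continuous $\Q_p$-valued functions. We write $|\cdot|$ for the complex absolute value, $\varepsilon_p$ for the $p$-adic cyclotomic character, and $\Frob_\ell$ for arithmetic Frobenius. Define polynomials $U_a$ and $P_a$ by
\[
U_a(\cos\theta)=\frac{\sin(a+1)\theta}{\sin\theta},\qquad P_a(t,n)=n^{a/2}\,U_a\Big(\frac t{2\sqrt n}\Big).
\]
Thus $P_a(\tr y,\det y)$ is the character of $\Sym^a$ at $y\in\GL_2$.

\section{Algebraic modular forms and $p$-adic traces}\label{sec:amf}

In this section we recall the spaces of forms that we use, following Gross \cite{Gro99}, and pass to the $p$-adic limit in their trace formula.

\subsection{Algebraic modular forms}
We treat two cases together.
\begin{itemize}
\item[(I)] $G$ is connected reductive with $G(\R)$ compact, and $K=\prod_\ell K_\ell$ is compact open in $G(\A_f)$. The ring $\cH$ is the spherical Hecke algebra over $\Z$ away from a finite set of primes that contains $p$ and all $\ell$ for which $K_\ell$ is not hyperspecial. A \emph{weight} is an algebraic representation of $G$ over $\Qbar$.
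\item[(II)] $G=B^\times$, where $B$ is the definite quaternion algebra of discriminant $D$, and $K=\widehat O^\times$ for a maximal order $O$. We identify $O_p$ with $M_2(\Z_p)$. The ring $\cH$ is generated by the Hecke operators $T_n$ and the translations $S_n$ by the prime-to-$p$ part of the id\`ele $n$, for $p\nmid n$. It is spanned by the $S_dT_n$. A \emph{weight} is one of the representations $V_a=\Sym^a\Qbar^2$, $a\ge0$.
\end{itemize}
Write $K=K^pK_p$. The set $G(\Q)\backslash G(\A_f)/K$ has finitely many representatives $g_i$, and the groups $\Gamma_i=G(\Q)\cap g_iKg_i^{-1}$ are finite. For a weight $V$, with character $\chi_V$, and an open normal subgroup $L$ of $K_p$, put
\[
S(V,L)=\{\varphi\colon G(\A_f)/K^pL\to V \ :\ \varphi(\gamma g)=\gamma\varphi(g)\text{ for }\gamma\in G(\Q)\}.
\]
Its dimension is $O_L(\dim V)$. Hecke operators act by sums of right translations. They are normal for the usual inner product, which in case (II) carries the factor $|\nrd g|_{\A_f}^a$. So $S(V,L)$ is the direct sum of its eigenspaces $S(V,L)[x]$.

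Let $\fX$ be the countable set of systems $x\colon\cH\to\Qbar$ that occur for some $V$ and $L$. We write $H(x)$ for $x(H)$. An element $\sigma\in G_\Q$ carries $S(V,L)[x]$ semilinearly onto $S(\sigma V,L)[\sigma x]$, and so acts on $\fX$. Let $\T$ be the closure of the image of $\cH\otimes\Z_p$ in the ring of functions $\fX\to\Qbar_p$. In case (II), the Jacquet--Langlands correspondence \cite{JL70} identifies $\fX$ and $\T$ with the objects of \S\ref{sec:mainintro}, with $V_a$ corresponding to weight $a+2$.

\begin{lemma}\label{lem:dense}
In case \textup{(I)}, an element of $\T$ that vanishes at every system occurring in the spaces $S(V,K_p)$ is zero. The systems in $\fX$ are $p$-integral and have only finitely many reductions $\cH\to\overline{\mathbb F}_p$.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the Banach space of continuous $\C_p$-valued functions on $G(\Q)\backslash G(\A_f)/K^p\cong\coprod_i\Gamma_i\backslash K_p$. The ring $\cH\otimes\Z_p$ acts on it by operators of norm at most $1$. A form $\varphi\in S(V,L)$ and a linear form $v^*$ on $V\otimes\C_p$ give the function $g\mapsto v^*(g_p^{-1}\varphi(g))$ in $\mathcal C$, compatibly with $\cH$. So every $x\in\fX$ has an eigenfunction in $\mathcal C$. The functions obtained with $L=K_p$ span the space of functions that are polynomial on each $\Gamma_i\backslash K_p$, and this space is dense.

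Let $h=\lim H_j$, with $H_j\in\cH\otimes\Z_p$, vanish at the systems of level $K_p$. Then $H_j\to0$ on a dense subspace of $\mathcal C$, hence on every vector. So $h=0$.

For the last claim, scale an eigenfunction to have norm $1$ and reduce it. The span of the $K_p$-translates of the reduction contains a nonzero vector invariant under a fixed open pro-$p$ subgroup of $K_p$. Such invariant functions form a finite-dimensional space.
\end{proof}

\subsection{The $p$-adic trace formula}
Let $\Delta\subset G(\Q_p)$ be a finite union of double cosets of $K_p$. A \emph{test function} is a locally constant function $f\colon\Delta\to\Z$ that is invariant under conjugation by $K_p$. Choose $L$ so that $f$ is right $L$-invariant, and put $T^f\varphi(g)=\sum_{y\in\Delta/L}f(y)\varphi(gy)$. For $h\in\T$ define
\begin{equation}\label{eq:Tr}
\Tr(h,f,V)=\frac1{[K_p:L]}\sum_{x\in\fX}h(x)\tr\big(T^f\mid S(V,L)[x]\big).
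\end{equation}
This does not depend on $L$. We extend it linearly in $f$.

\begin{proposition}\label{prop:measure}
For $h\in\T$ there is a measure $\nu$ on $\Delta$ such that
\[
\Tr(h,f,V)=\int_\Delta f\chi_V\,d\nu
\]
for all test functions $f$ and all weights $V$. It is a weak limit of $\Z_p$-linear combinations of the measures \eqref{eq:nuY} below.
\end{proposition}

\begin{proof}
First let $h$ be the operator of a compact $K^p$-bi-invariant set $Y$, and put $\Omega=Y\times\Delta$. We have $S(V,L)=\bigoplus_gV^{\Gamma_g}$, where $g$ runs over $G(\Q)\backslash G(\A_f)/K^pL$ and $\Gamma_g=G(\Q)\cap gK^pLg^{-1}$. The diagonal block of $hT^f$ at $g$ has trace
\[
\frac1{|\Gamma_g|}\sum_{\gamma\in G(\Q)\cap g\Omega g^{-1}}f(g_p^{-1}\gamma g_p)\chi_V(\gamma).
\]
The sum over $\gamma$ depends only on the class of $g$ modulo $K$. The weights $1/|\Gamma_g|$ of the $g$ above $g_i$ add up to $[K_p:L]/|\Gamma_i|$. So we may take
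\begin{equation}\label{eq:nuY}
\nu_Y=\sum_i\frac1{|\Gamma_i|}\sum_{\gamma\in G(\Q)\cap g_i\Omega g_i^{-1}}\delta_{g_{i,p}^{-1}\gamma g_{i,p}}.
\end{equation}
In general write $h=\lim H_j$ with $H_j\in\cH\otimes\Z_p$. The measures for the $H_j$ take values in $(\prod_i|\Gamma_i|)^{-1}\Z_p$, so a subsequence converges weakly. Since \eqref{eq:Tr} is a finite sum, the limit has the required property.
\end{proof}

\section{Finiteness in every rank}\label{sec:finite}

Throughout this section we are in case (I), and $W$ is as in Theorem~\ref{thmC}. Put $w=\dim W$. Every irreducible weight occurs in some $W^{\otimes i}$, and $W^{\otimes i}\subset W^{\otimes(i+1)}$. For $x\in\fX$, let $\|x\|$ be the least $i$ such that $x$ occurs in some $S(W^{\otimes i},L)$.

\begin{definition}
Let $N\ge1$ be an integer. A \emph{Weil function with denominator $N$} is an element $h\in\T$ such that $N^{\|x\|}h(x)\in\Zbar$ and $h(\sigma x)=\sigma h(x)$ for all $x$ and $\sigma$, and such that $|h(x)|$ is bounded.
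\end{definition}

Every $H\in\cH$ is a Weil function. Indeed, choose a $K$-stable lattice in $W\otimes\A_f$, and choose $N$ so that $Ny$ preserves it for all $y$ in the support of $H$. Then $N^iH$ preserves a lattice in $S(W^{\otimes i},L)$.

\begin{theorem}\label{thm:finite}
Let $h$ be a Weil function with denominator $N$, and put $i_0=2N^2w$. If $h$ vanishes at the systems occurring in $S(W^{\otimes i_0},K_p)$, then $h=0$. Consequently the Weil functions with denominator $N$ form a free abelian group of rank at most $\dim S(W^{\otimes i_0},K_p)$.
\end{theorem}

\begin{proof}
Write $\bar x$ for the complex conjugate of $x$. The involution $H\mapsto H^*$ of $\cH$ induced by $g\mapsto g^{-1}$ satisfies $H^*(x)=H(\bar x)$. So $x\mapsto h(\bar x)$ lies in $\T$, and therefore so does $u(x)=h(x)h(\bar x)=|h(x)|^2$. It is a Weil function with denominator $N^2$. Let $\nu$ be its measure on $\Delta=K_p$.

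Let $f$ be a test function. The trace of $T^f$ on $S(W^{\otimes i},L)[x]$ is a sum of roots of unity, and it is Galois equivariant in $x$ because $W$ is defined over $\Q$. By \eqref{eq:Tr},
\[
\int f\cdot(N^2\chi_W)^i\,d\nu=N^{2i}\Tr(u,f,W^{\otimes i})
\]
lies in $[K_p:L]^{-1}\Z$ and is $O_f\big((N^2w)^i\big)$. Take for $f$ the characteristic function of the preimage of a ball under $N^2\chi_W\colon K_p\to\Z_p$. Lemma~\ref{lem:BD} then applies to the push-forward of $\nu$ under this map, and gives rational numbers $c_z$ with
\[
N^{2i}\tr\big(u\mid S(W^{\otimes i},K_p)\big)=\sum_{z\in\Z,\ |z|\le N^2w}c_zz^i\qquad(i\ge0).
\]
There are $i_0+1$ terms on the right, and the left side vanishes for $0\le i\le i_0$. By Vandermonde all $c_z$ are zero, so the left side vanishes for all $i$. Since $u\ge0$, the function $h$ vanishes at every system of level $K_p$. Now apply Lemma~\ref{lem:dense}.

For the last assertion, the equivariant $N^{-i_0}\Zbar$-valued functions on a finite $G_\Q$-set form a free abelian group whose rank is the size of the set.
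\end{proof}

Let \emph{linkage} be the smallest equivalence relation on $\fX$ under which Galois conjugate systems are equivalent and systems with the same reduction $\cH\to\overline{\mathbb F}_p$ are equivalent.

\begin{corollary}\label{cor:weight}
Every $x\in\fX$ is linked to a system occurring in $S(W^{\otimes2w},K_p)$. In particular, for fixed $K$ the number of linkage classes is bounded independently of $p$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:dense}, the reductions of the systems in $\fX$ define finitely many maximal ideals of $\cH$. A linkage class $\mathfrak Y$ is stable under the decomposition group at $p$, so it consists of all the systems belonging to a certain set of these ideals. Choose $H\in\cH$ congruent to $1$ modulo the ideals in that set and to $0$ modulo the others. Then $\lim_jH^{p^j}\in\T$ is the characteristic function of $\mathfrak Y$. It is a nonzero Weil function with denominator $1$, so Theorem~\ref{thm:finite} applies.
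\end{proof}

\section{A trace formula for Weil functions}\label{sec:trace}

From now on we are in case (II), and Weil functions are as in Definition~\ref{def:weil}. In this section we carry out the first two steps of the proof of Theorem~\ref{thmB}.

We first recall some standard facts \cite{Eic73,JL70}. Let $x\in\fX$ have weight $a+2$ and character $\omega$. A scalar $z\in\Z_p^\times\subset K_p$ acts on $S(V_a,L)[x]$ by $\omega(z)^{-1}$. We have $\omega(-1)=(-1)^a$ and $\bar x=x\otimes\omega^{-1}$.

Let $\fX_a$ be the set of systems in $S(V_a,K_p)$. It is empty for odd $a$. For even $a$ it consists of the newforms in $S_{a+2}(\Gamma_0(D))$, together with $x_0$ if $a=0$, and each occurs once. On $S(V_a,K_p)$ the operators $T_n$ are defined for \emph{all} $n\ge1$. For $x\in\fX_a$, their eigenvalues $T_n(x)$ are the nonconstant Fourier coefficients of a form $f_x\in M_{a+2}(\Gamma_0(D))$.

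\subsection{Discreteness}
Write $n=n'p^s$ with $p\nmid n'$, and let $\Delta_s$ be the set of matrices in $M_2(\Z_p)$ whose determinant has valuation $s$. If $f=1$ on $\Delta_s$, then $T_n=T_{n'}T^f$ on $S(V_a,K_p)$.

\begin{proposition}\label{prop:discrete}
Let $h$ be a Weil function of norm $N>0$. Let $n\ge1$, and let $\nu$ be the measure on $\Delta_s$ attached to $hT_{n'}$.
\begin{enumerate}
\item The measure $\nu$ kills every continuous $K_p$-conjugation-invariant function that vanishes on the locus $\det=nN$.
\item For every test function $f$, the push-forward of $f\nu$ under the trace is a finite sum $\sum_tc_h^f(n,t)\delta_t$ over the integers $t$ with $t^2\le4nN$, with rational coefficients.
\end{enumerate}
In particular $\Tr(hT_{n'},f,V_a)=\sum_tc_h^f(n,t)P_a(t,nN)$ for all $a\ge0$.
\end{proposition}

\begin{proof}
(1) Let $\chi$ be a Dirichlet character of $p$-power conductor. Let $\tilde\chi$ be the character of $\A_f^\times/\Q_{>0}\prod_{\ell\ne p}\Z_\ell^\times$ that restricts to $\chi^{-1}$ on $\Z_p^\times$. For small $L$, multiplication by $\tilde\chi\circ\nrd$ maps $S(V_a,L)[x]$ onto $S(V_a,L)[x\otimes\chi]$. It intertwines the operator of $f\cdot\chi(p^s/\det)$ on the first space with $T^f$ on the second. Reindexing \eqref{eq:Tr} by $x\mapsto x\otimes\chi$ and using (W3), we obtain for $a=0$
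\[
\int f\,d\nu=\int f\cdot\chi(nN/\det)\,d\nu .
\]
Average over all $\chi$ modulo $p^j$. This shows that $\int f\,d\nu=0$ if $f$ vanishes where $\det\equiv nN\bmod p^{s+j}$. Uniform approximation gives (1).

(2) By (1), $\int fP_a(\tr,nN)\,d\nu=\Tr(hT_{n'},f,V_a)$. We claim that this number lies in $[K_p:L]^{-1}\Z$ and is $O_{f,n}\big((a+1)(nN)^{a/2}\big)$.

The weight $V_a$ is a summand of $B^{\otimes a}\otimes\Qbar$. The operator $T^f$ preserves the lattice of forms with $\varphi(g)\in(g\widehat O\cap B)^{\otimes a}$ for all $g$, because $\Delta_s\subset O_p$. So the traces in \eqref{eq:Tr} are algebraic integers. They are Galois equivariant in $x$, since $\sigma V_a\cong V_a$. Together with (W1) this gives the first half of the claim. Right translation by an element of $\widehat O$ of reduced norm $n$ multiplies lengths by $n^{a/2}$. Together with (W2) this gives the second half.

By the Clebsch--Gordan rule, $t^i=\sum_am_{i,a}(nN)^{(i-a)/2}P_a(t,nN)$. Here $a\le i$ has the parity of $i$, and the $m_{i,a}$ are nonnegative integers with $\sum_am_{i,a}(a+1)=2^i$. Therefore $\int f\cdot\tr^i\,d\nu$ lies in $[K_p:L]^{-1}\Z$ and is $O_{f,n}\big((2\sqrt{nN})^i\big)$. The same holds for the test function $f\cdot(1_U\circ\tr)$, for any ball $U\subset\Z_p$. Lemma~\ref{lem:BD} now gives (2).
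\end{proof}

For $f=1$ we write $c_h(n,t)$. Thus
\begin{equation}\label{eq:ES}
\sum_{x\in\fX_a}h(x)T_n(x)=\sum_{t^2\le4nN}c_h(n,t)P_a(t,nN)\qquad(a\ge0,\ n\ge1).
\end{equation}
The $P_a$ span the polynomials in $t$, so \eqref{eq:ES} determines the $c_h(n,t)$. They are even in $t$, since $\fX_a$ is empty for odd $a$. We call the terms with $t^2=4nN$ \emph{central}.

\subsection{An exact Plancherel formula}
Put $L_r=1+p^rM_2(\Z_p)$. Note that if $h$ has norm $N$, then $h^2$ has norm $N^2>0$.

\begin{proposition}\label{prop:plancherel}
Let $h$ be a Weil function of norm $N$, and put $m=|N|$. If $p^r>4m$, then for all $a\ge0$
\[
\frac1{[K_p:L_r]}\sum_x\dim S(V_a,L_r)[x]\cdot|h(x)|^2=(a+1)N^a\,c_{h^2}(1,2m).
\]
Hence $h=0$ if $c_{h^2}(1,2m)=0$, and also if $N<0$.
\end{proposition}

\begin{proof}
Let $f$ be the characteristic function of $mL_r\subset K_p$. Then $T^f$ acts on $S(V_a,L_r)[x]$ by $\omega(m)^{-1}$. By (W1) and (W3), $\overline{h(x)}=h(\bar x)=\omega(N)^{-1}h(x)$. So the left side is $(N/m)^a\Tr(h^2,f,V_a)$.

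The coefficient $c_{h^2}^f(1,t)$ vanishes unless $t\equiv2m\bmod p^r$ and $|t|\le2m$, that is, unless $t=2m$. As $P_a(2m,m^2)=(a+1)m^a$, it remains to prove that $c_{h^2}^f(1,2m)=c_{h^2}(1,2m)$.

For $j\ge r$, let $E_j$ be the set of $y\in K_p\setminus mL_r$ with $\tr y\equiv2m$ and $\det y\equiv m^2$ modulo $p^{2j}$. Let $\nu$ be the measure of $h^2$ on $K_p$. By Proposition~\ref{prop:discrete}, for large $j$,
\[
c_{h^2}(1,2m)-c_{h^2}^f(1,2m)=\nu(E_j).
\]
By Proposition~\ref{prop:measure} it suffices to show that $\nu_Y(E_j)\in\frac1{12}p^{j-r-1}\Z$ whenever $Y$ is the set defining an operator $S_dT_n$.

Let $O_i=B\cap g_i\widehat Og_i^{-1}$, so that $\Gamma_i=O_i^\times$. Then $\nu_Y(E_j)$ counts, with weights $1/|O_i^\times|$, the $\gamma\in O_i$ of norm $n$ for which $y=g_{i,p}^{-1}d\gamma g_{i,p}$ lies in $E_j$. Suppose that $y$ satisfies the two congruences in the definition of $E_j$, and that $y$ is congruent to a scalar $z$ modulo $p^r$. Then
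\[
(z-m)^2\equiv\det(z-y)\equiv0\pmod{p^{2r}},
\]
so $y\in mL_r$. Hence, given the two congruences, $y\in E_j$ if and only if $\gamma\notin\Z+p^rO_i$. This means that $\gamma\notin\Q$ and that $p^r$ does not divide the index of $\Z[\gamma]$ in the order $\cO=\Q(\gamma)\cap O_i$.

Now fix $\tr\gamma$ and this index. By Eichler's theorem on optimal embeddings \cite[Chapter~30]{Voi21}, the weighted number of such $\gamma$ is an integer multiple of $|\operatorname{Pic}\cO|/|\cO^\times|$. The discriminant of $\Z[\gamma]$ is divisible by $p^{2j}$, so the conductor $c$ of $\cO$ is divisible by $p^{j-r}$. If $F=\Q(\gamma)$ has discriminant $d_F$, then
\[
\frac{|\operatorname{Pic}\cO|}{|\cO^\times|}=\frac{|\operatorname{Pic}\cO_F|}{|\cO_F^\times|}\cdot c\prod_{\ell\mid c}\Big(1-\Big(\frac{d_F}\ell\Big)\frac1\ell\Big)\in\tfrac1{12}p^{j-r-1}\Z .
\]
This proves the formula.

Every $x$ occurs in some $S(V_a,L_r)$ with $p^r>4m$. So $c_{h^2}(1,2m)=0$ implies $h=0$. If $N<0$, the cases $a=0$ and $a=1$ show that $c_{h^2}(1,2m)$ is both nonnegative and nonpositive.
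\end{proof}

\section{The Jacobi form of a Weil function}\label{sec:jacobi}

So far we have treated each $n$ separately. We now use modularity in $n$ to bound the coefficients. Fix a Weil function $h$ of norm $N>0$, and write $c=c_h$. Implied constants may depend on $h$, $N$ and $D$. Put
\[
F_a=\sum_{x\in\fX_a}h(x)f_x\in M_{a+2}(\Gamma_0(D)).
\]
Let $c(0,0)$ be the constant term of $F_0$, and set $c(n,t)=0$ when $t^2>4nN$.

\begin{lemma}\label{lem:poly}
The $c(n,t)$ are bounded by a polynomial in $n$.
\end{lemma}

\begin{proof}
Fix $n\ge1$ and put $u_t=t/(2\sqrt{nN})$. By \eqref{eq:ES}, (W2) and the trivial bound $|T_n(x)|\le\sigma_D(n)n^{a/2}$,
\[
\Big|\sum_tc(n,t)U_a(u_t)\Big|\ll(a+1)n^2 .
\]
Choose $t_0$ with $|c(n,t_0)|$ maximal. Put
\[
Q(u)=\big(1-\tfrac14(u-u_{t_0})^2\big)^M,\qquad M=\big\lceil16nN\log(10\sqrt{nN})\big\rceil .
\]
There are at most $5\sqrt{nN}$ nodes $u_t$, and $0\le Q(u_t)\le1/(10\sqrt{nN})$ for $t\ne t_0$. So $|c(n,t_0)|\le2\,|\sum_tc(n,t)Q(u_t)|$. The $U_a$ are orthonormal for a probability measure on $[-1,1]$, where $|Q|\le1$. Hence $Q$ is a combination of $U_0,\dots,U_{2M}$ with coefficients of absolute value at most $1$. It follows that $|c(n,t_0)|\ll M^2n^2$.
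\end{proof}

\begin{proposition}\label{prop:jacobi}
We have $c(n,t)=C_t(4nN-t^2)$ for functions $C_t$ that depend only on $t$ modulo $2ND$ and satisfy $\sum_{0<v\le X}|C_t(v)|^2\ll X^2$. Consequently
\begin{equation}\label{eq:meansq}
\sum_{n\le X}\ \sum_{t^2<4nN}\frac{|c(n,t)|^2}{4nN-t^2}\ll X^{3/2}.
\end{equation}
\end{proposition}

\begin{proof}
Write $\mathbf e(z)=e^{2\pi iz}$. By Lemma~\ref{lem:poly}, the series
\[
\phi(\tau,z)=\sum_{n\ge0}\sum_tc(n,t)\mathbf e(n\tau+tz)
\]
is holomorphic for $\operatorname{Im}\tau>0$ and $z\in\C$. Gegenbauer's expansion of the exponential in the polynomials $U_a$ reads
\[
\mathbf e(tz)=\sum_{a\ge0}(a+1)(2\pi iz)^aP_a(t,nN)\sum_{j\ge0}\frac{\big(nN(2\pi iz)^2\big)^j}{j!\,(j+a+1)!}.
\]
For a modular form $F=\sum b_n\mathbf e(n\tau)$ of weight $k$ on $\Gamma_0(D)$, consider the Cohen--Kuznetsov series
\[
\widetilde F(\tau,X)=\sum_{n,j\ge0}\frac{b_n(nX)^j}{j!\,(j+k-1)!}\,\mathbf e(n\tau).
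\]
If $\gamma\in\Gamma_0(D)$ has bottom row $(\kappa,\delta)$ and $J=\kappa\tau+\delta$, then
\[
\widetilde F(\gamma\tau,X/J^2)=J^k\exp\big(\kappa X/(2\pi iJ)\big)\widetilde F(\tau,X);
\]
see \cite[\S3]{EZ85} or \cite{Zag94}. By \eqref{eq:ES}, we have the identity of power series in $z$
\[
\phi(\tau,z)=\sum_{a\ge0}(a+1)(2\pi iz)^a\widetilde F_a\big(\tau,N(2\pi iz)^2\big).
\]
Therefore
\begin{equation}\label{eq:modular}
\phi(\gamma\tau,z/J)=J^2\,\mathbf e(N\kappa z^2/J)\,\phi(\tau,z).
\end{equation}

Because the $t$ are integers, $\phi(\tau,z+1)=\phi(\tau,z)$. Apply \eqref{eq:modular} with $(\kappa,\delta)=(D,1)$ at $z$ and at $z+J$. The left sides agree, and we find
\[
\phi(\tau,z+D\tau)=\mathbf e(-ND^2\tau-2NDz)\,\phi(\tau,z).
\]
This says that $c(n,t)$ depends only on $4nN-t^2$ and on $t$ modulo $2ND$, which defines the $C_t$. We put $C_t(v)=0$ unless $v\equiv-t^2\bmod4N$.

We have shown that $\phi(\tau,Dz)$ transforms as a Jacobi form of weight $2$ and index $ND^2$ for $\Gamma_0(D)$. By the theta decomposition \cite[\S5]{EZ85}, each series
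\[
H_t(\tau)=\sum_{v\ge0}C_t(v)\,\mathbf e(v\tau/4N)
\]
transforms with weight $3/2$ under a congruence subgroup. Its coefficients grow polynomially, so it is holomorphic at every cusp. Thus, for $\tau=\xi+iy$,
\[
y^{3/2}|H_t(\tau)|^2\ll\max_{\gamma\in\SL_2(\Z)}(\operatorname{Im}\gamma\tau)^{3/2}\le E(\tau,3/2),
\]
where $E(\tau,s)$ is the real-analytic Eisenstein series of level one. The constant term of $E(\tau,3/2)$ is $O(y^{-1/2})$ for $y\le1$. Integrating over $0\le\xi\le4N$ at $y=1/X$ gives $\sum_{v\le X}|C_t(v)|^2\ll X^2$.

Partial summation gives $\sum_{0<v\le4NX}|C_t(v)|^2/v\ll X$. Summing over the $O(X^{1/2})$ relevant values of $t$ gives \eqref{eq:meansq}.
\end{proof}

\section{Main algebraicity result}\label{sec:main}

We keep $h$ and $N>0$. For even $a>0$ and $x\in\fX_a$, put
\[
\eta_x=\frac{h(x)}{N^{a/2}},\qquad\lambda_x(n)=\frac{T_n(x)}{n^{(a+1)/2}},\qquad A_a(n)=\sum_{x\in\fX_a}\eta_x\lambda_x(n).
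\]
The $\eta_x$ are bounded, and they are real because $\bar x=x$. We have $\lambda_x(\ell)\in[-2,2]$ for $\ell\nmid D$ by Deligne's bound, and $\lambda_x(\ell)=\pm\ell^{-1/2}$ for $\ell\mid D$. The Hecke relations are
\begin{equation}\label{eq:hecke}
\lambda_x(m)\lambda_x(n)=\sum_{j\mid(m,n),\ (j,D)=1}\lambda_x(mn/j^2).
\end{equation}

Write $N=N_0b^2$ with $N_0$ squarefree. Central terms occur only for $n=N_0s^2$. We record them in the function
\[
e_h(s)=c_h(N_0s^2,\,2N_0bs)\in\Q\qquad(s\ge1),
\]
which has period $bD$ by Proposition~\ref{prop:jacobi}. For a polynomial $Q$ in the $\lambda(n)$, put
\[
E_h[Q]=\lim_{a\to\infty,\ a\text{ even}}\frac1{a+1}\sum_{x\in\fX_a}\eta_xQ(\lambda_x).
\]
For fixed $|u|<1$ the values $U_a(u)$ are bounded, while $U_a(\pm1)=a+1$ for even $a$. So by \eqref{eq:ES} the limit exists, and
\begin{equation}\label{eq:limit}
E_h[\lambda(n)]=\begin{cases}2e_h(s)/\sqrt n&\text{if }n=N_0s^2,\\0&\text{otherwise.}\end{cases}
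\end{equation}
For $h=1$ the central terms come from the scalars in \eqref{eq:nuY}. So $e_1$ is the constant $\fm=\sum_i1/|\Gamma_i|>0$.

\subsection{The central terms determine the function}

\begin{proposition}\label{prop:inject}
If $e_h=0$, then $h=0$.
\end{proposition}

\begin{proof}
Write $t=2\sqrt{nN}\cos\theta_t$ with $0<\theta_t<\pi$. As there are no central terms, \eqref{eq:ES} becomes
\[
A_a(n)=2\sqrt N\sum_{t^2<4nN}\frac{c_h(n,t)}{\sqrt{4nN-t^2}}\,\sin(a+1)\theta_t .
\]
The angles $\pm\theta_t$ are at least $1/(2\sqrt{nN})$ apart modulo $2\pi$. The large sieve inequality \cite[Chapter~7]{IK04} therefore gives
\[
\sum_{a\le X}|A_a(n)|^2\ll(X+\sqrt n)\sum_{t^2<4nN}\frac{|c_h(n,t)|^2}{4nN-t^2}.
\]
By \eqref{eq:meansq}, for any fixed $C$,
\begin{equation}\label{eq:sieve}
\sum_{a\le X}\ \sum_{n\le CX}|A_a(n)|^2\ll_CX^{5/2}.
\end{equation}

We now bound $\sum_x\eta_x^2$ in terms of the $A_a(n)$. Put $k=a+2$. Fix signs $\epsilon_\ell$ for $\ell\mid D$, and let $F=\sum\eta_xf_x$, summed over the $x\in\fX_a$ with $\sqrt\ell\,\lambda_x(\ell)=\epsilon_\ell$ for all $\ell\mid D$. Write its Fourier coefficients as $\beta(n)n^{(k-1)/2}$. Expanding the projector $\prod_{\ell\mid D}\frac12\big(1+\epsilon_\ell\sqrt\ell\,\lambda(\ell)\big)$ shows that $\beta(n)$ is a fixed linear combination of the $A_a(dn)$ with $d\mid D$.

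The function $y^k|F|^2$ is invariant under the group generated by $\Gamma_0(D)$ and the Atkin--Lehner involutions. That group has one cusp, so it has a fundamental domain inside a strip $0\le\operatorname{Re}\tau\le1$, $y\ge y_0>0$. Hence the Petersson norm satisfies
\begin{align*}
\langle F,F\rangle&\ll\sum_n|\beta(n)|^2n^{k-1}\int_{y_0}^\infty e^{-4\pi ny}y^{k-2}\,dy\\
&\le\frac{\Gamma(k-1)}{(4\pi)^{k-1}}\sum_n|\beta(n)|^2\min\big(1,\,2^ke^{-2\pi ny_0}\big).
\end{align*}
Since $|\beta(n)|\ll kn$, the terms with $n$ larger than a suitable fixed multiple of $k$ contribute $O(1)$ to the last sum.

On the other hand, the $f_x$ are orthogonal. By the theorem of Hoffstein and Lockhart, in its form for holomorphic newforms \cite{HL94}, \cite[Chapter~5]{IK04}, we have $\langle f_x,f_x\rangle\gg_\delta\Gamma(k)(4\pi)^{-k}k^{-\delta}$ for every $\delta>0$. Summing over the choices of signs, we find a constant $C$ such that
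\[
k^{1-\delta}\sum_{x\in\fX_a}\eta_x^2\ll_\delta1+\sum_{n\le Ck}|A_a(n)|^2 .
\]
Together with \eqref{eq:sieve} this gives
\[
\sum_{X/2<a\le X}\ \sum_{x\in\fX_a}\eta_x^2\ll_\delta X^{3/2+\delta}.
\]
But \eqref{eq:limit}, applied to $h^2$ with $n=1$, says that $(a+1)^{-1}\sum_{x\in\fX_a}\eta_x^2$ tends to $2c_{h^2}(1,2N)$ along even $a$. Taking $\delta<1/2$, we conclude that $c_{h^2}(1,2N)=0$. Proposition~\ref{prop:plancherel} gives $h=0$.
\end{proof}

\subsection{The possible central terms}
Let $b'$ be the largest divisor of $b$ that is prime to $D$.

\begin{proposition}\label{prop:central}
The value $e_h(s)$ depends only on $\gcd(s,b')$.
\end{proposition}

\begin{proof}
Regard $e_h$ as a function on $\Z/bD$. Let $u$ be a unit modulo $bD$, and let $R$ be the operator $(Re)(s)=e(us)$. We first show that $Re_h=e_h$, using a Riesz product as in the theory of lacunary series.

Let $\mathcal L$ be a finite set of primes $\ell\equiv u\bmod bD$, all larger than $bDN$, and put
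\[
Q=\prod_{\ell\in\mathcal L}\Big(1+\frac1{4\ell}-\frac{\lambda(\ell^2)}4\Big).
\]
Since $\lambda_x(\ell^2)\le3$, we have $Q(\lambda_x)\ge0$. By \eqref{eq:limit}, $E_1[Q]=2\fm$. Let $1\le s\le bD$ and $n=N_0s^2$. The numbers $\eta_x\lambda_x(n)$ are bounded, so $|E_h[\lambda(n)Q]|\ll E_1[Q]=2\fm$, uniformly in $\mathcal L$. By \eqref{eq:limit} again,
\[
E_h[\lambda(n)Q]=\frac2{\sqrt n}\Big(\prod_{\ell\in\mathcal L}\Big(1+\frac{1-R}{4\ell}\Big)e_h\Big)(s).
\]
The operator $R$ has finite order. On its eigenspace for an eigenvalue $\zeta\ne1$, the product acts by a scalar of absolute value at least $\prod_{\ell\in\mathcal L}\big(1+(1-\operatorname{Re}\zeta)/(4\ell)\big)$. By Dirichlet's theorem this is unbounded as $\mathcal L$ grows. So $e_h$ has no component in that eigenspace, and $Re_h=e_h$.

For $\ell\mid D$ we have $\lambda_x(\ell^2n)=\lambda_x(n)/\ell$, so $e_h(\ell s)=e_h(s)$ by \eqref{eq:limit}. Some power of $D$ is congruent to $1$ modulo $b'$ and to $0$ modulo $bD/b'$. Hence $e_h(s)$ depends only on $s$ modulo $b'$. Being invariant under units, it depends only on $\gcd(s,b')$.
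\end{proof}

\subsection{Proof of Theorem~\ref{thmB}}\label{sec:proofB}
The case $N<0$ is contained in Proposition~\ref{prop:plancherel}. Let $N>0$. For $d\mid b'$, the operator $h_d=S_dT_{N/d^2}$ is a Weil function of norm $N$, and its normalized value at $x\in\fX_a$ is $\sqrt{N/d^2}\,\lambda_x(N/d^2)$. From \eqref{eq:hecke}, \eqref{eq:limit} and $e_1=\fm$ we obtain
\[
e_{h_d}(s)=\fm\,\sigma_D\big(N_0\gcd(b/d,s)^2\big).
\]
Consider the square matrix $\big(e_{h_d}(s)\big)$ indexed by the divisors $d$ and $s$ of $b'$. Up to a nonzero scalar and reordering, it is the tensor product over $\ell\mid b'$ of the matrices
\[
\big(\alpha_{\min(i,j)}\big)_{0\le i,j\le v_\ell(b')},\qquad\alpha_i=\sigma_D\big(\ell^{\,v_\ell(N_0)+2i}\big).
\]
Each of these has determinant $\alpha_0\prod_{i\ge1}(\alpha_i-\alpha_{i-1})\ne0$.

By Proposition~\ref{prop:central}, there are therefore integers $M\ne0$ and $M_d$ such that the Weil function $Mh-\sum_dM_dh_d$ has no central terms. By Proposition~\ref{prop:inject} it is zero. \qed

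\section{Applications to Galois representations}\label{sec:galois}

\subsection{Proof of Theorem~\ref{thmA}}\label{sec:converse}
Let $g$ be a Weil element, and put $N=\varepsilon_p(g)\in\Z_p^\times$. For every large even $a$ there is a cusp form $f\in\fX_a$, and $\det\rho_f(g)=N^{a+1}$. All conjugates of $f$ give the same determinant, so $N^{a+1}\in\Z$. Comparing $a$ and $a+2$ shows that $N$ is rational. Hence $N$ is an integer prime to $p$, and $|N|=q$.

Put $\rho_x=\chi\oplus\chi\varepsilon_p$ for $x=x_0\otimes\chi$, and define $h(x)=\tr\rho_x(g)$ for all $x\in\fX$. All the $\rho_x$ are unramified outside $Dp$. By Chebotarev's theorem $h$ is a pointwise limit of operators $T_\ell$, so $h\in\T$. It satisfies (W3) because $\chi(g)=\chi(N)$. It satisfies (W1) and (W2) on $\cF$ by hypothesis, and at the remaining points because
\begin{equation}\label{eq:eis}
h(x_0\otimes\chi)=\chi(N)(1+N).
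\end{equation}
So $h$ is a Weil function of norm $N$.

Suppose that $N<0$. Then $h=0$ by Theorem~\ref{thmB}, and \eqref{eq:eis} gives $N=-1$. Each $\det\rho_f$ factors through $\varepsilon_p$. So $\rho_f(g)$ has the trace and determinant of complex conjugation.

Now let $N>0$. Write $N=N'N''$, where $N'=\prod\ell^{j_\ell}$ is prime to $D$ and $N''$ divides a power of $D$. By Theorem~\ref{thmB}, $h=\sum_dr_dS_dT_{N/d^2}$ with $d^2\mid N'$ and $r_d\in\Q$. Consider the real polynomial
\[
\Phi\big((X_\ell)_{\ell\mid N'}\big)=\frac1{\sqrt{N''}}\sum_d\frac{r_d}d\prod_{\ell\mid N'}U_{j_\ell-2v_\ell(d)}(X_\ell/2).
\]
It has degree at most $j_\ell$ in $X_\ell$. For $x\in\fX_a$ we have
\begin{equation}\label{eq:Phi}
\frac{h(x)}{N^{(a+1)/2}}=\pm\Phi\big((\lambda_x(\ell))_\ell\big),
\end{equation}
where the sign is that of $\lambda_x(N'')$.

For cuspidal $x$, the left side has absolute value at most $2$. By \eqref{eq:limit} for the function $1$, the tuples $(\lambda_x(\ell))_{\ell\mid N'}$ equidistribute as $a\to\infty$ for the product of the $\ell$-adic Plancherel measures, as in \cite{Ser97}. Each of these measures has support $[-2,2]$. So $|\Phi|\le2$ on $\prod_\ell[-2,2]$.

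The identity \eqref{eq:Phi} also holds at $x_0$, with the sign $+$. There $\lambda_{x_0}(\ell)=2\cosh u_\ell$ with $u_\ell=\frac12\log\ell$. Use \eqref{eq:eis}, and apply Lemma~\ref{lem:cheb} to one variable at a time:
\[
2\cosh\Big(\tfrac12\log N''+\sum_\ell j_\ell u_\ell\Big)=\frac{1+N}{\sqrt N}=\Phi\big((2\cosh u_\ell)_\ell\big)\le2\prod_\ell\cosh(j_\ell u_\ell).
\]
But $\cosh(u+v)>\cosh u\cosh v$ for $u,v>0$. Hence $N''=1$, and $N'$ has at most one prime factor. So $N=\ell^j$ for some $\ell\nmid Dp$ and $j\ge0$, and the inequality is an equality.

By the equality case of Lemma~\ref{lem:cheb}, $\Phi(2\cos\theta)=2\cos j\theta$. This determines the $r_d$, and hence $h$. The same reasoning applies to the Weil element $\Frob_\ell^j$, so $h(x)=\tr\rho_x(\Frob_\ell^j)$ for all $x$. The determinants agree because $\varepsilon_p(g)=\ell^j$. \qed

\begin{remark}\label{rem:finite}
No finite set of forms suffices for Theorem~\ref{thmA}. Let $\Sigma\subset\cF$ be finite and Galois stable, and view $\bigoplus_{f\in\Sigma}\rho_f$ as a representation over $\Q_p$. By purity, the Zariski closure of its image contains the cocharacter that sends $m$ to the scalar $m^{k-1}$ on each summand of weight $k$. The representation is Hodge--Tate, so its image is open in the $\Q_p$-points of that closure \cite{Bog80}. Thus for every positive integer $m$ that is $p$-adically close to $1$, there is a $g$ with $P_{f,g}=(X-m^{k-1})^2$ for all $f\in\Sigma$. On $\Sigma$ this $g$ satisfies both conditions for a Weil element, with $q=m^2$.
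\end{remark}

\subsection{Rigidity of the family}
Let $\Pi$ be the Galois group of the maximal extension of $\Q$ unramified outside $Dp\infty$. The conjugate self-twists studied in \cite{CLM} are symmetries of a family that come from its coefficient ring. Theorem~\ref{thmA} rules out arithmetic symmetries that come from the group.

\begin{corollary}
Let $\alpha\colon\Pi\to\Pi$ be a continuous homomorphism. Suppose that $\rho_f\circ\alpha\cong\rho_{f'}$ for a map $f\mapsto f'$ from $\cF$ to itself that preserves weights and commutes with Galois conjugation. Then $f'=f$ for all $f$.
\end{corollary}

\begin{proof}
For $\ell\nmid Dp$, any lift of $\alpha(\Frob_\ell)$ to $G_\Q$ is a Weil element with $q=\ell$. By Theorem~\ref{thmA} it has the same traces as $\Frob_\ell$. So $T_\ell(f')=T_\ell(f)$ for all such $\ell$, and $f'=f$ by strong multiplicity one.
\end{proof}

\appendix
\section{Two classical lemmas}

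The first lemma is the Borel--Dwork argument \cite{Dwo60}, stated for measures. The second is Chebyshev's extremal inequality. Neither is new.

\begin{lemma}\label{lem:BD}
Let $\mu$ be a measure on $\Z_p$, and let $R\ge1$. Suppose that for every ball $U\subset\Z_p$ there is an integer $M_U\ge1$ such that the moments $\int_Ut^i\,d\mu$ lie in $M_U^{-1}\Z$ and are $O_U(R^i)$. Then
\[
\mu=\sum_{t\in\Z,\ |t|\le R}c_t\delta_t\qquad\text{with }c_t\in\Q.
\]
\end{lemma}

\begin{proof}
Take $U=t_0+p^r\Z_p$ with $p^r>R$. Let $m_i$ be the moments on $U$, and put $H_n=\det(m_{i+j})_{0\le i,j<n}$. This determinant does not change if $t$ is replaced by $t-t_0$. So, for some constant $C$,
\[
|H_n|_p\le C^np^{-rn(n-1)},\qquad|H_n|\le n!\,C^nR^{n(n-1)},\qquad M_U^nH_n\in\Z .
\]
A nonzero integer $z$ satisfies $|z|\,|z|_p\ge1$. Hence $H_n=0$ for all large $n$. By Kronecker's criterion the $m_i$ satisfy a linear recurrence. That is, there is a nonzero polynomial $Q$ with $\int_UQ(t)t^i\,d\mu=0$ for all $i$. Polynomials are dense in the continuous functions on $U$, so $Q\mu=0$ there. Thus $\mu$ has finite support in $U$.

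Finitely many such balls cover $\Z_p$, so $\mu$ is a finite sum of point masses. Apply the hypothesis to a ball $U$ that contains just one of them, say $c\,\delta_t$ with $c\ne0$. Then $ct^i\in M_U^{-1}\Z$ and $ct^i=O(R^i)$ for all $i$. This forces $c\in\Q$, $t\in\Z$ and $|t|\le R$.
\end{proof}

\begin{lemma}\label{lem:cheb}
Let $\Phi$ be a real polynomial of degree at most $j$ with $|\Phi|\le M$ on $[-2,2]$, and let $u>0$. Then $|\Phi(2\cosh u)|\le M\cosh ju$. If $\Phi(2\cosh u)=M\cosh ju$, then $\Phi(2\cos\theta)=M\cos j\theta$ for all $\theta$.
\end{lemma}

\begin{proof}
The case $j=0$ is clear. Otherwise interpolate at the nodes $2\cos(i\pi/j)$, $0\le i\le j$. At a point greater than $2$, the $i$th Lagrange basis polynomial is nonzero with sign $(-1)^i$. So $\Phi(2\cosh u)$ is largest exactly when $\Phi$ takes the value $(-1)^iM$ at the $i$th node for every $i$. These are the values of the polynomial defined by $2\cos\theta\mapsto M\cos j\theta$. The same argument applies to $-\Phi$.
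\end{proof}

\end{document}
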